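\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{main}{Main Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pone}{\mathbf{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Quantum Cohomology of Finite Quotients of Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
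\maketitle

\section{Introduction}

This paper determines the small orbifold quantum cohomology ring of the
quotient of a partial flag manifold $X$ by any finite group of automorphisms.
We give a presentation of the ring, and a quantum Giambelli formula for every
Schubert class in every twisted sector. The group need not be abelian, and it
may contain automorphisms which are not linear.

For the trivial group, the presentation is due to Astashkevich and Sadov, Kim,
and Ciocan-Fontanine \cite{as,kim,cf}. The Giambelli formula is due to Fomin,
Gelfand, and Postnikov \cite{fgp} for complete flags, and to Ciocan-Fontanine
\cite{cf} in general. L.~Chen proved the two statements together by working on
hyperquot schemes \cite{ch}. Both have since been extended to equivariant
cohomology \cite{ac} and to quantum $K$-theory, see \cite{ahmox}. Chow proved
Peterson's presentation for all $G/P$ \cite{chow}, and Ciocan-Fontanine and
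Koto proved a mirror theorem for flag bundles \cite{cfk}. In all of these works
the target is a manifold. For orbifolds, explicit results are available for
toric stacks \cite{ccit} and orbifold lines \cite{ro}. These cover quotients of
projective spaces by diagonal groups, and quotients of $\Pone$. We know of no
earlier Schubert calculus for finite quotients of general flag manifolds.

The quantum cohomology of $[X/\Gamma]$ is the invariant part of a ring
$QH^*(X,\Gamma)$ with one summand $H^*(X^g)$ for each $g\in\Gamma$. The fixed
locus $X^g$ is a union of homogeneous spaces, so its cohomology has a basis of
Schubert classes $\sigma^g_w$. The structure constants are virtual counts of
equivariant maps to $X$ from Galois covers of $\Pone$. These covers can have
large genus, and even the constant maps can be obstructed.

Suppose first that $\Gamma\subset SL_n$. We show that, once the quantum
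parameters are inverted, $QH^*(X,\Gamma)$ is the group algebra of $\Gamma$ over
$QH^*(X)$, and that
$$\sigma^g_w=q^{-\la a,w\ra}\,\fS_w(x,q)\,g .$$
Here $\fS_w$ is the usual quantum Schubert polynomial, and $\la a,w\ra$ is read
off from the eigenvalues of $g$. In particular, each structure constant is a
single Gromov--Witten number of $X$. When $X$ is self-dual, it also has
automorphisms given by bilinear forms. They contribute one more generator,
whose square is an explicit determinant, and a second family of Schubert
polynomials, which we construct by divided differences. The general statements
are Theorems \ref{pres} and \ref{giam}. They reduce to the results of \cite{ch}
for the trivial group, and we use those results in the proof.

The method is to compare bundles with different monodromy on a single connected
stack. Equivariant bundles on a cover correspond to parabolic or parahoric
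bundles on the base \cite{tw,bs}. Gromov--Witten numbers count reductions of a
general parabolic bundle; this is the idea behind the work of Agnihotri and
Woodward, Belkale, and Teleman and Woodward on products of conjugacy classes
\cite{aw,be,tw}. We show that the correspondence also preserves virtual counts
with Schubert insertions. That the sector of a linear automorphism should be
abstractly isomorphic to $QH^*(X)$ is suggested by Hamiltonian Floer theory.
Our construction of the second family of polynomials is modeled on Seidel's
symmetries \cite{se}, on Peterson's affine action \cite{ls}, and on the left
divided differences of \cite{br,mns}.

Sections \ref{classical} and \ref{qmult} describe the Schubert classes and the
product. Section \ref{bundles} constructs the bundles to be compared, and
section \ref{polys} defines the polynomials. In section \ref{results} we deduce
the theorems from a Main Proposition, proved in section \ref{mainprop}, and from
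Proposition \ref{outer}, proved in section \ref{outerproof}. The latter is not
needed for subgroups of $SL_n$. The last section treats other homogeneous
spaces. Cohomology has rational coefficients, and degrees are complex degrees.

\section{Classical cohomology of the fixed loci}
\label{classical}

Let $V=\C^n$ have basis $v_1,\dots,v_n$, and fix
$0=n_0<n_1<\dots<n_{m+1}=n$. Let $X$ be the manifold of flags
$A_1\subset\dots\subset A_m\subset A_{m+1}=V$ with $\dim A_l=n_l$. Put $G=SL(V)$,
with diagonal torus $T$. Let $W$ be the set of words $w=(w_1,\dots,w_n)$ in
which the letter $l$ occurs $n_l-n_{l-1}$ times. We identify $w$ with the
coordinate flag $A_l=\la v_j: w_j\le l\ra$, and we write $o$ for the weakly
increasing word.

Call $X$ \emph{self-dual} if $n\ge3$ and $n_l+n_{m+1-l}=n$ for all $l$. In this
case consider the form $(v_i,v_j)=(-1)^i\delta_{i+j,n+1}$, which is symplectic
for even $n$ and symmetric for odd $n$. It defines an involution $\tau$ of $G$,
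and a compatible involution of $X$ which takes orthogonal complements. Put
$\hat G=G\rtimes\la\tau\ra$ if $X$ is self-dual, and $\hat G=G$ otherwise. The
map $\hat G\to\Aut(X)$ is surjective with kernel $\mu_n$ \cite{de}, so every
finite group of automorphisms is the image of a finite subgroup of $\hat G$. For
$g\in\hat G$, let $\bar g\in\{1,\tau\}$ be its class modulo $G$.

For $\ep\in\{1,\tau\}$, let $W^\ep$ be the set of words fixed by $\ep$. Thus
$W^\tau$ is defined by $w_j+w_{n+1-j}=m+2$. Let $n'$ be the largest odd integer
at most $n$, and define
\begin{align*}
\Delta^1&=\{a\in\Q^n: a_1\le\dots\le a_n\le a_1+1,\ \textstyle\sum a_j=0\},\\
\Delta^\tau&=\{a\in\Q^n: a_1\le\dots\le a_n,\ a_{n'}\le a_1+\tfrac12,\
a_j+a_{n+1-j}=0\}.
\end{align*}
For $a\in\Delta^\ep$ put $g_a=\exp(2\pi i\diag(a))\,\ep$. We use the following
standard facts, see \cite[Ch.~8]{kac} and \cite{st,me}.

\begin{enumerate}
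\item Call $s+\beta$ an \emph{affine root} if $\beta\neq0$ and some nonzero
vector of $\Lie G$ has $T^\ep$-weight $\beta$ and $\ep$-eigenvalue
$e^{2\pi is}$. Then $\Delta^\ep$ is the set of rational points of a closed
alcove for the affine roots.
\item An element $g\in\hat G$ of finite order is conjugate under $G$ to $g_a$
for exactly one $a=a(g)\in\Delta^{\bar g}$.
\item The centralizer $G^{g_a}$ is connected and reductive, with maximal torus
$T^\ep$.
\end{enumerate}

Fix an interior point $\rho$ of $\Delta^\ep$. Let $B_a\supset T^\ep$ be the Borel
subgroup of $G^{g_a}$ whose roots satisfy $\beta(\rho-a)>0$. For $a=0$ it
consists of the lower triangular matrices in $G^\ep$. At a point of $X^{g_a}$,
the surjection from $\Lie G$ to the tangent space of $X$ remains surjective on
$g_a$-invariants. Hence each component of $X^{g_a}$ is a flag variety of
$G^{g_a}$. The weights of $T^\ep$ on $V$ are distinct, so its fixed points in
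$X^{g_a}$ are the words $w\in W^\ep$. The classes of the \emph{Schubert
varieties}
$$\Omega^a_w=\overline{B_aw},\qquad w\in W^\ep,$$
therefore form a basis of $H^*(X^{g_a})$. If $g=\gamma g_a\gamma^{-1}$ with
$\gamma\in G$, put $\sigma^g_w=[\gamma\Omega_w^a]\in H^*(X^g)$. By (3), this
class does not depend on $\gamma$. Finally, define $\la a,w\ra\in\Q^m$ by
$$\la a,w\ra_l=\sum_{j:\,w_j\le l}a_j .$$

One example will be used twice. Let
$c=(\frac1n-1,\frac1n,\dots,\frac1n)\in\Delta^1$, so that $g_c$ is the scalar
$\zeta=e^{2\pi i/n}$. The group $B_c$ is lower triangular in the ordered basis
$v_2,\dots,v_n,v_1$. Let $w^c$ be the flag spanned by initial segments of this
basis. Then
\begin{equation}\label{vertex}
\Omega^c_{w^c}=X,\qquad
\Omega^0_{w^c}=\{A_m\subset\la v_2,\dots,v_n\ra\},\qquad
\la c,w^c\ra_l=n_l/n .
\end{equation}

\section{Quantum multiplication}
\label{qmult}

Let $\Lambda$ be the $\Q$-algebra with basis
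$q^d=q_1^{d_1}\cdots q_m^{d_m}$ for $d\in\Q^m$, where
$\deg q_l=n_{l+1}-n_{l-1}$. Let $\Lambda_+$ be the subalgebra spanned by those
$q^d$ with all $d_l\ge0$. Whenever an element outside $G$ is present we set
$q_l=q_{m+1-l}$, since $\tau$ exchanges the corresponding curve classes.

Let $\cC$ be $\Pone$ with orbifold points of orders $r_1,r_2,r_3$ at
$p_1=0$, $p_2=1$, $p_3=\infty$. Let $\cX\to\cC$ be a bundle with fiber $X$, and
let $g_i$ be the automorphism by which the standard generator of the stabilizer
of $p_i$ acts on the fiber. A \emph{stable section} is a twisted stable map
$f:\cC'\to\cX$ of genus zero with three marked points $p_i'$, such that the
composite $\phi:\cC'\to\cC$ has degree one and maps $p_i'$ isomorphically to
$p_i$. Its multidegree $d\in\Q^m$ is given by the degrees of the rational line
bundles $f^*\det A_l^*$. If $\cX$ has monodromy outside $PGL(V)$, we compute these
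degrees on the associated double cover and divide by two.

The stable sections of multidegree $d$ form a proper Deligne--Mumford stack
$\cM_d(\cX)$, with evaluation maps $\ev_i$ to $X^{g_i}$. The maps
$\phi:\cC'\to\cC$ form a smooth stack $\fM$, in which the isomorphisms are open
and dense. The cohomology of $f^*T_{\cX/\cC}$ gives a perfect obstruction theory
relative to $\fM$ \cite{acv,agv}. Put
$$\Phi_\cX(\alpha_1,\alpha_2,\alpha_3)=\sum_d q^d
\int_{[\cM_d(\cX)]^{\rm vir}}\ev_1^*\alpha_1\,\ev_2^*\alpha_2\,\ev_3^*\alpha_3 .$$
The sum is finite, because each $d_l$ is bounded below and the virtual dimension
is $\sum d_l\deg q_l$ up to a bounded term. If a torus acts on the bundle $\cX$,
the same formula makes sense equivariantly.

Now let $\Gamma\subset\hat G$ be finite, and let $g_1g_2g_3=1$ in $\Gamma$. Let
$r_i$ be the order of $g_i$. We write $\Phi$ for $\Phi_\cX$, where $\cX$ is the
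flat bundle with monodromies $g_1,g_2,g_3$. Its sections are the equivariant
maps to $X$ from the corresponding Galois cover of $\Pone$. Define a product on
$$QH^*(X,\Gamma)=\bigoplus_{g\in\Gamma}H^*(X^g)\otimes\Lambda$$
by requiring that $\alpha_1*\alpha_2$ lie in the sector $g_1g_2$, and that
$$\int_{X^{g_1g_2}}(\alpha_1*\alpha_2)\,\alpha_3=\Phi(\alpha_1,\alpha_2,\alpha_3).$$
This is the quantum version of the ring of Fantechi and G\"ottsche
\cite{fg,jkk}. The usual degeneration arguments \cite{agv,jkk} show that it is
associative with unit $1$, that it is graded by degree plus age, and that
\begin{equation}\label{comm}
\alpha*\beta=g(\beta)*\alpha\qquad\text{for }\alpha\in H^*(X^g).
\end{equation}
The product is defined over $\Lambda_+$. The $\Gamma$-invariant subring is the
small orbifold quantum cohomology of $[X/\Gamma]$ in the sense of
\cite{cr,agv}.

\section{The stack of bundles}
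\label{bundles}

\subsection{Arcs}
Let $K$ be the field of Puiseux series in $z$, and let $\sharp$ be its
automorphism $z^s\mapsto e^{2\pi is}z^s$. For $g\in\hat G$ of finite order, a
\emph{$g$-arc} is a point $f\in X(K)$ with $f^\sharp=gf$. It has a value
$f(0)\in X^g$. A \emph{$g$-loop} is an element $\gamma\in G(K)$ with
$\gamma^\sharp=g\gamma g^{-1}$.

Fix $\ep$. For $a\in\Delta^\ep$, let $I_a$ be the group of $g_a$-loops which have
no pole and satisfy $\gamma(0)\in B_a$. Put $I=I_0$ and
$z^a=\diag(z^{a_1},\dots,z^{a_n})$. The map $f\mapsto z^af$ is a bijection from
$\ep$-arcs to $g_a$-arcs.

\begin{lem}\label{arcs}
Let $a\in\Delta^\ep$, let $w\in W^\ep$, and let $f$ be an $\ep$-arc.
\begin{enumerate}
\item $z^aIz^{-a}=I_a$.
\item $(z^af)(0)\in B_aw$ if and only if $f\in Iw$.
\item If $f\in Iw$, then $z^a$ takes a generator of $\det A_l$ along $f$ to
$z^{\la a,w\ra_l}$ times a generator of $\det A_l$ along $z^af$.
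\end{enumerate}
\end{lem}

\begin{proof}
Each $I_a$ is an extension of $B_a$ by a pro-unipotent group, so it is connected,
and it suffices to prove (1) for Lie algebras. Let $Y\in\Lie G$ have
$T^\ep$-weight $\beta$ and $\ep$-eigenvalue $e^{2\pi is}$. Conjugation by $z^a$
sends $Yz^s$ to $Yz^{s+\beta(a)}$. This lies in $\Lie I_a$ exactly when
$s+\beta(a)>0$, or when $s+\beta(a)=0$ and $\beta(\rho-a)\ge0$. No affine root
changes sign on the alcove, so the condition is equivalent to
$s+\beta(\rho)\ge0$. This does not involve $a$, which proves (1).

Two $g_a$-arcs with the same value at $0$ differ by a $g_a$-loop with value $1$
at $0$. The loop is constructed order by order, using that $\Lie G$ surjects
onto the tangent space of $X$ in each eigenspace of $g_a$. Hence the orbit of
the constant arc $w$ under $I_a$ consists of all $g_a$-arcs with value in $B_aw$.
Since $z^aw=w$, part (2) follows from (1).

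For (3), write $f=\gamma w$ with $\gamma\in I$, and let $v$ be the wedge product
of the $v_j$ with $w_j\le l$. Then $\gamma v$ generates $\det A_l$ along $f$, and
$z^a\gamma v=z^{\la a,w\ra_l}(z^a\gamma z^{-a})v$. By (1), the loop in parentheses
has no pole.
\end{proof}

The lemma and its proof remain valid over any algebraically closed extension
of $\C$.

\subsection{Construction of $\cX(\cP,\ba)$}
Fix $\ep_1,\ep_2,\ep_3\in\{1,\tau\}$ with product $1$. If all $\ep_i=1$, put
$D=\Pone$. Otherwise, let $D\to\Pone$ be the double cover branched at the two
points $p_i$ with $\ep_i=\tau$. Fix a point of $D$ over each $p_i$. Let $\cG$ be
the smooth group scheme on $\Pone$ whose local sections are the maps from $D$ to
$G$ which are lower triangular at these three points, and which intertwine the
deck transformation, if there is one, with $\tau$. Its group of sections over
the formal disc at $p_i$ is the group $I$ for $\ep_i$.

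Let $\fB$ be the stack of $\cG$-torsors. Since $\cG$ is a parahoric Bruhat--Tits
group scheme with simply connected generic fiber, a theorem of Heinloth applies.

\begin{thm}[\cite{he}]\label{conn}
The stack $\fB$ is algebraic, locally of finite type, smooth, and connected.
\end{thm}

A torsor $\cP\in\fB$ gives an $X$-bundle on $\Pone\smallsetminus\{p_1,p_2,p_3\}$.
A trivialization of $\cP$ on the formal disc at $p_i$, with local coordinate $z$,
turns sections of this bundle into $\ep_i$-arcs $f$.

Let $\ba=(a^1,a^2,a^3)$ with $a^i\in\Delta^{\ep_i}$, and let $r_i$ be any multiple
of the order of $g_{a^i}$ in $\Aut(X)$. Extend the bundle over $\cC$ by
declaring $f\mapsto z^{a^i}f$ to be a trivialization over the disc with
coordinate $z^{1/r_i}$. Call the result $\cX(\cP,\ba)$. By Lemma \ref{arcs}(1), it
does not depend on the trivialization of $\cP$, and its fiber at $p_i$ is
identified with $X$ up to the action of $B_{a^i}$. The stabilizer of $p_i$ acts
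by $g_{a^i}$, and the Schubert varieties $\Omega_w^{a^i}$ are well defined
subvarieties of this fiber. The construction works in families.

\begin{lem}\label{flat}
Let $g_1g_2g_3=1$ in a finite subgroup of $\hat G$, and put $\ep_i=\bar g_i$ and
$a^i=a(g_i)$. The flat bundle with monodromies $g_i$ is isomorphic to
$\cX(\cP,\ba)$ for some $\cP\in\fB$, in such a way that $\sigma_w^{g_i}$
corresponds to $[\Omega_w^{a^i}]$.
\end{lem}

\begin{proof}
Consider the multivalued maps $\psi$ to $G$ whose continuation around $p_i$ is
$g_i\psi\ep_i^{-1}$. They form a $\cG$-torsor away from the $p_i$. Write
$g_i=\gamma_ig_{a^i}\gamma_i^{-1}$ with $\gamma_i\in G$. Then $\gamma_iz^{a^i}$ is
a section over the punctured disc at $p_i$, and we use it to extend the torsor
across $p_i$. A section $F$ of the flat bundle now gives the arc
$f=z^{-a^i}\gamma_i^{-1}F$. Thus $z^{a^i}f=\gamma_i^{-1}F$, as required.
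\end{proof}

\section{Schubert polynomials}
\label{polys}

\subsection{Quantum Schubert polynomials}
Take variables $x_i^j$ of degree $i$, for $1\le j\le m+1$ and
$1\le i\le n_j-n_{j-1}$. Put $x^j=1+\sum_ix_i^j$, and define
$$E_0=1,\qquad E_1=x^1,\qquad
E_{l+1}=x^{l+1}E_l-(-1)^{n_{l+1}-n_l}q_lE_{l-1}.$$
Let $e_i^q(l)$ be the part of $E_l$ of degree $i$, and write $e_i^q=e_i^q(m+1)$.

A word $w\in W$ gives the permutation which lists in increasing order the
positions of the letter $1$, then those of the letter $2$, and so on. Expand its
Schubert polynomial in the products $e_{i_1}(1)\cdots e_{i_{n-1}}(n-1)$, where
$e_i(j)$ is the $i$th elementary symmetric polynomial in the first $j$ variables.
Replacing $e_i(j)$ by $e_i^q(l)$, for $n_l\le j<n_{l+1}$, gives the quantum
Schubert polynomial $\fS_w(x,q)$.

Let $t_j$ be the equivariant first Chern class of $(\C v_j)^*$. We use the
following known results.

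\begin{thm}[\cite{as,kim,cf,ch,ac}]\label{known}
Sending $x_i^j$ to $c_i((A_j/A_{j-1})^*)$ gives an isomorphism
$\Lambda[x]/(e_1^q,\dots,e_n^q)\cong QH^*(X)$, under which
$\sigma_w^1=\fS_w(x,q)$. In torus equivariant quantum cohomology the relations
are $e_i^q=e_i(t)$, and $c_i(A_l^*)=e_i^q(l)$.
\end{thm}

In particular, the variety $\Omega^0_{w^c}$ of \eqref{vertex} has equivariant
class
$$S=\sum_{i=0}^{n_m}e_i^q(m)\,(-t_1)^{n_m-i}.$$

\subsection{The polynomial $\kappa$}
In the rest of this section, $X$ is self-dual and $q_l=q_{m+1-l}$. The
involution $\tau$ acts on the generators by $x_i^j\mapsto(-1)^ix_i^{m+2-j}$. Its
$(-1)$-eigenspace in their span has dimension $\lceil n/2\rceil$. Let
$y_1,\dots,y_{\lceil n/2\rceil}$ be a homogeneous basis of this eigenspace.

The polynomial $E_{m+1}$ is the sum of all products obtained from
$x^1\cdots x^{m+1}$ by replacing disjoint adjacent pairs $x^lx^{l+1}$ by
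$-(-1)^{n_{l+1}-n_l}q_l$. It follows that $\tau(e_i^q)=(-1)^ie_i^q$. We can
therefore write
$$e^q_{2i-1}=\sum_jb_{ij}\,y_j,\qquad 1\le i,j\le\lceil n/2\rceil,$$
with homogeneous polynomials $b_{ij}\in\Q[x,q]$. Let $\kappa$ be the rational
multiple of $\det(b_{ij})$ which represents $[X^\tau]\in H^*(X)$ at $q=0$. We
will see that this multiple exists.

\subsection{Twisted Schubert polynomials}
Put $k=\lfloor n/2\rfloor$ and $t_{n+1-j}=-t_j$, and define
$$\tilde R=\Lambda[x,t_1,\dots,t_k]\big/
\big(y_1,\dots,y_{\lceil n/2\rceil},\ e_1^q-e_1(t),\dots,e_n^q-e_n(t)\big).$$
Consider the permutations
$$s_0=(1,n),\qquad s_i=(i,i+1)(n-i,n+1-i)\ \ (0<i<k),\qquad s_k=(k,n+1-k).$$
They act on $W^\tau$ by permuting positions. They act on $\tilde R$ by permuting
the $t_j$ and fixing $x$ and $q$. Put $Q_j=(q_jq_{j+1}\cdots q_{m+1-j})^{1/2}$.
Define operators on $\tilde R\otimes_{\Q[t]}\Q(t)$ by
$\pi(F)=Q_1^{-1}S\cdot s_0(F)$ and
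$$\partial_i=\frac{1-s_i}{t_{i+1}-t_i}\quad(1\le i\le k),\qquad
\partial_0=\begin{cases}\pi&\text{if $n$ is even,}\\[2pt]
\dfrac{1-\pi}{t_1-t_n}&\text{if $n$ is odd.}\end{cases}$$
For $w\in W^\tau$, the \emph{twisted Schubert polynomials} $\fS_w^\tau(x,q,t)$ are
given by $\fS_o^\tau=1$ and
\begin{equation}\label{recursion}
\begin{aligned}
\fS^\tau_{s_iw}&=\partial_i\,\fS^\tau_w
&&\text{if }1\le i\le k\text{ and }w_i>w_{i+1},\\
\fS^\tau_{s_0w}&=Q_{w_1}\,\partial_0\,\fS^\tau_w&&\text{if }w_n>w_1 .
\end{aligned}
\end{equation}
We will see that the result lies in $\tilde R$ and does not depend on the order
of the steps. Write $\fS^\tau_w(x,q)$ for its value at $t=0$.

\begin{lem}\label{reach}
Every word of $W^\tau$ can be reached from $o$ by the steps in
\eqref{recursion}.
\end{lem}

\begin{proof}
Let $U$ be the set of words which can be reached. Put $\lambda_0(w)=w_n-w_1$ and
$\lambda_i(w)=w_i-w_{i+1}$ for $0<i<n$. For $0\le i\le k$, the involution $s_i$
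changes the sign of $\lambda_i$ and fixes the words with $\lambda_i=0$. If $w\in U$
and $\lambda_i(w)>0$, then $s_iw\in U$. Hence $\sum_{w\in U}\lambda_i(w)\le0$, with
equality only if $s_iU=U$. But $\lambda_0+\dots+\lambda_{n-1}=0$, and
$\lambda_i=\lambda_{n-i}$ on $W^\tau$. So equality holds for every $i$. Since
$s_1,\dots,s_k$ generate a group acting transitively on $W^\tau$, we get
$U=W^\tau$.
\end{proof}

\section{The results}
\label{results}

We state two propositions here, and derive the theorems from them. The first
uses the notation of section \ref{bundles}.

\begin{main}
Fix $w^i\in W^{\ep_i}$ for $i=1,2,3$. Then
$$q^{\la a^1,w^1\ra+\la a^2,w^2\ra+\la a^3,w^3\ra}\;
\Phi_{\cX(\cP,\ba)}\big([\Omega^{a^1}_{w^1}],[\Omega^{a^2}_{w^2}],
[\Omega^{a^3}_{w^3}]\big)$$
has nonnegative integer coefficients, and is independent of $\ba$, of the $r_i$,
and of $\cP$. If a torus acts on $\cP$, the equivariant version of this
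expression is independent of $\ba$ and of the $r_i$.
\end{main}

The second concerns the group $\la\tau\ra$. Since $G^\tau$ commutes with $\tau$,
the ring $QH^*(X,\la\tau\ra)$ has a $T^\tau$-equivariant version. Let $\xi$ be the
fundamental class of $X^\tau$ in the sector $\tau$.

\begin{prop}\label{outer}
Let $X$ be self-dual.
\begin{enumerate}
\item The map $F\mapsto F*\xi$ is an isomorphism
$\tilde R\to H^*_{T^\tau}(X^\tau)\otimes\Lambda$.
\item The polynomial $\kappa$ exists, and $\xi*\xi=\kappa$ in
$QH^*(X,\la\tau\ra)$.
\item The recursion \eqref{recursion} determines well defined elements of
$\tilde R$, and $\fS^\tau_w(x,q,t)*\xi$ is the equivariant Schubert class
$\sigma^\tau_w$.
\end{enumerate}
\end{prop}

Let $\Gamma\subset\hat G$ be finite. If $\Gamma\subset G$, put
$R=R_1=\Lambda[x]/(e_1^q,\dots,e_n^q)$. Otherwise put
$$R=\Lambda[x,\xi]\big/\big(e_1^q,\dots,e_n^q,\
\xi y_1,\dots,\xi y_{\lceil n/2\rceil},\ \xi^2-\kappa\big),$$
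and let $R_1$ and $R_\tau$ be the parts of $R$ which are even and odd in $\xi$.
Let $R[\Gamma]$ be the ordinary group algebra.

\begin{thm}[Presentation]\label{pres}
For every finite subgroup $\Gamma\subset\hat G$, there is an isomorphism of
$\Lambda$-algebras
$$QH^*(X,\Gamma)\;\cong\;\bigoplus_{g\in\Gamma}R_{\bar g}\,g\;\subset\;R[\Gamma].$$
An element $h\in\Gamma$ acts on the right side by
$F\,g\mapsto\bar h(F)\,hgh^{-1}$, where $\tau$ fixes $\xi$.
\end{thm}

\begin{thm}[Quantum Giambelli formula]\label{giam}
Under this isomorphism, for $g\in\Gamma$, $a=a(g)$, and $w\in W^{\bar g}$,
$$\sigma^g_w=\begin{cases}
q^{-\la a,w\ra}\,\fS_w(x,q)\,g&\text{if }g\in G,\\[2pt]
q^{-\la a,w\ra}\,\fS^\tau_w(x,q)\,\xi\,g&\text{if }g\notin G.
\end{cases}$$
The ring defined over $\Lambda_+$ is the $\Lambda_+$-span of these elements.
\end{thm}

\begin{proof}[Proof of Theorems \ref{pres} and \ref{giam}]
Let $\bar\Gamma$ be the image of $\Gamma$ in $\{1,\tau\}$. By Theorem
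\ref{known}, and Proposition \ref{outer} at $t=0$, we have
$QH^*(X,\bar\Gamma)=R$, with $\sigma^1_w=\fS_w$ and
$\sigma^\tau_w=\fS^\tau_w\xi$. Define a $\Lambda$-linear bijection
$$\Theta:QH^*(X,\Gamma)\to\bigoplus_gR_{\bar g}\,g,\qquad
\Theta(\sigma_w^g)=q^{-\la a(g),w\ra}\,\sigma_w^{\bar g}\,g .$$
On the target define $\operatorname{tr}(\sum F_g\,g)=\int_XF_1$.

Let $g_1g_2g_3=1$. By Lemma \ref{flat}, the flat bundles with monodromies $g_i$
and $\bar g_i$ have the form $\cX(\cP,\ba)$ and $\cX(\cP',0)$, for two points of the
same stack $\fB$. The Main Proposition then says that
$$\Phi(\alpha_1,\alpha_2,\alpha_3)=
\operatorname{tr}\big(\Theta(\alpha_1)\Theta(\alpha_2)\Theta(\alpha_3)\big)$$
for Schubert classes $\alpha_i\in H^*(X^{g_i})$, and hence for all classes. Taking
$\alpha_2=1$ shows that $\Theta$ carries the Poincar\'e pairing to the trace
pairing. In particular the latter is perfect. The general case now shows that
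$\Theta(\alpha_1*\alpha_2)$ and $\Theta(\alpha_1)\Theta(\alpha_2)$ have the same
pairing with every element, so they are equal.

It remains to identify the action of $h$. By the definition of the Schubert
classes, an element $h\in G$ takes $\sigma^g_w$ to $\sigma_w^{hgh^{-1}}$ and
preserves $a(g)$. The involution $\tau$ preserves each alcove, and takes
$\Omega_w^a$ to $\Omega^{\tau a}_{\tau w}$. It preserves $q^{\la a,w\ra}$ because
$q_l=q_{m+1-l}$. Hence $\Theta$ is equivariant.
\end{proof}

\begin{cor}
The structure constants of $QH^*(X,\Gamma)$ in the Schubert basis are nonnegative
integers. Suppose that $\Gamma\subset G$, and write
$\sigma^1_u*\sigma^1_v=\sum N_{u,v}^{w,d}q^d\sigma^1_w$ in $QH^*(X)$. Then
$$\sigma_u^g*\sigma_v^h=\sum_{w,d}N_{u,v}^{w,d}\;
q^{\,d-\la a(g),u\ra-\la a(h),v\ra+\la a(gh),w\ra}\,\sigma_w^{gh},$$
and over $\Lambda$ the orbifold quantum cohomology of $[X/\Gamma]$ is the tensor
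product of $QH^*(X)$ with the center of $\Q[\Gamma]$.
\end{cor}

\begin{proof}
The Schubert bases of the sectors $g$ and $g^{-1}$ are Poincar\'e dual, so the
first claim is part of the Main Proposition. The others follow at once from the
theorems.
\end{proof}

A finite subgroup of $\Aut(X)$ has the form $\Gamma/\mu_n$, and its ring is
defined as in section \ref{qmult}.

\begin{cor}
If $\mu_n\subset\Gamma$, then $QH^*(X,\Gamma/\mu_n)$ is the quotient of
$QH^*(X,\Gamma)$ by the single relation
$$e^q_{n_m}(m)\cdot\zeta=q_1^{n_1/n}\cdots q_m^{n_m/n},$$
where $\zeta=e^{2\pi i/n}$ is regarded as an element of $\Gamma$.
\end{cor}

\begin{proof}
The flat bundles attached to a triple in $\Gamma$ and to its image in
$\Gamma/\mu_n$ differ only in the orders $r_i$. By the Main Proposition they have
the same invariants. So identifying $X^g$ with $X^{g\mu_n}$ gives a surjective
ring homomorphism, and multiplication by the fundamental class $1_\zeta$ of the
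sector $\zeta$ is the identity map from $H^*(X^g)$ to $H^*(X^{\zeta g})$. The
kernel is therefore generated by $1_\zeta-1$. Now apply \eqref{vertex} and Theorem
\ref{giam} to $1_\zeta=\sigma^\zeta_{w^c}$.
\end{proof}

For example, let $X=\Pone$, so that $R=\Lambda[x]/(x^2-q)$. Suppose that $g$ has
eigenvalues $e^{\pm2\pi i\alpha}$ with $0<\alpha<\frac12$. Its two fixed points
have classes $q^\alpha g$ and $q^{-\alpha}xg$. For the quaternion group we get
$\sigma_o^{\mathbf i}*\sigma_o^{\mathbf j}=q^{1/4}\sigma_o^{\mathbf k}$.

For a second example, let $X$ be the manifold of complete flags in $\C^3$. Write
$x_j=x_1^j$ and $q=q_1=q_2$. We may take $y_1=x_1+x_3$ and $y_2=x_2$, and then
$e_1^q=y_1+y_2$ and $e_3^q=qy_1+x_1x_3y_2$. One finds
$$\xi^2=2(q-x_1x_3),\qquad x_1^2\,\xi=2q\,\xi .$$
In $\tilde R$ we have $S=q-t_1(x_1-t_1)$. The recursion gives
$\fS^\tau_{321}=(x_1-t_1)/2$, which is the class of a point on the conic $X^\tau$.

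\section{Main Proposition}
\label{mainprop}

We will attach to each multidegree $d$ a cycle on $\fB$, and show that it does
not depend on $\ba$. Everything is local on $\fB$, so we may work over a
connected open substack of finite type which contains the torsors in question.
Such a substack is a quotient stack, and its Chow groups are computed on smooth
charts as in \cite{eg}.

Let $\cM$ be the stack of pairs $(\cP,f)$, where $\cP\in\fB$ and $f$ is a stable
section of $\cX(\cP,\ba)$ of multidegree $d-\sum_i\la a^i,w^i\ra$. It is proper
over $\fB$. Recording the domain of $f$ and its three marked values gives a
morphism
$$\psi:\cM\to\fM\times\prod_{i=1}^3\,[X^{g_{a^i}}/B_{a^i}].$$

\begin{lem}\label{smooth}
The morphism $\psi$ is smooth, and the virtual class of $\cM$ is its fundamental
class.
\end{lem}

\begin{proof}
Write $\cX=\cX(\cP,\ba)$, and let $\ad$ be its adjoint bundle on $\cC$, with fiber
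$\Lie G$. Put $p=\sum p_i$ and $p'=\sum p_i'$. By a framing of $\cP$ we mean a
trivialization of the $B_{a^i}$-torsor at each $p_i$. By Lemma \ref{arcs}(1), the
local infinitesimal automorphisms of a framed torsor are the sections of
$\ad(-p)$. So its deformations are unobstructed, and are parametrized by
$H^1(\cC,\ad(-p))$.

Suppose we are given a lifting of $\phi:\cC'\to\cC$ and of the three points
$f(p_i')$ across a small extension of Artin rings. Choose any lifting of the
framed torsor. The obstruction to lifting $f$ with the prescribed values lies in
$H^1(\cC',f^*T_{\cX/\cC}(-p'))$. Changing the lifting of the torsor changes the
obstruction through the map
$$H^1(\cC,\ad(-p))\to H^1(\cC',(\phi^*\ad)(-p'))
\to H^1(\cC',f^*T_{\cX/\cC}(-p')).$$
The first arrow is an isomorphism. Indeed, $\phi$ contracts trees of rational
curves, so $R\phi_*\mathcal O_{\cC'}=\mathcal O_\cC$, and it maps $p'$
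isomorphically to $p$. The second arrow is surjective, because
$\phi^*\ad\to f^*T_{\cX/\cC}$ is surjective and $H^2$ vanishes on a curve. We can
therefore choose the torsor so that the obstruction is zero.

This proves that $\psi$ is smooth. It also shows that the obstruction space of
the pair $(\cP,f)$ vanishes, so $\cM$ is smooth of its virtual dimension.
\end{proof}

Let $Z\subset\cM$ be the locus where $f(p_i')\in\Omega^{a^i}_{w^i}$ for all $i$. Let
$Z^\circ\subset Z$ be the open set where $\phi$ is an isomorphism and
$f(p_i')\in B_{a^i}w^i$. By Lemma \ref{smooth}, the stack $Z$ is reduced of the
expected dimension, $Z^\circ$ is dense in $Z$, and
$$[Z]=\prod_i\ev_i^*[\Omega_{w^i}^{a^i}]\cap[\cM]^{\rm vir}.$$
Let $\nu_d$ be the pushforward of the cycle $[Z]$ to $\fB$.

\begin{lem}\label{cycle}
The cycle $\nu_d$ does not depend on $\ba$ or on the $r_i$.
\end{lem}

\begin{proof}
Pass to a smooth chart of $\fB$. Sections have no automorphisms, so $Z^\circ$
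becomes an algebraic space. Let $\cP$ be a point of the chart with values in a
field. Since $X$ is projective, a section of $\cX(\cP,\ba)$ is the same as a section
over the generic point of $\Pone$. Over that point the bundle does not depend on
$\ba$ or the $r_i$.

By Lemma \ref{arcs}(2), the value of the section at $p_i$ lies in $B_{a^i}w^i$
exactly when its arc at $p_i$ lies in $Iw^i$. This condition does not involve
$\ba$. Suppose that it holds for all $i$. By Lemma \ref{arcs}(3), passing from
$\cX(\cP,0)$ to $\cX(\cP,\ba)$ raises the degree of $\det A_l$ by
$\sum_i\la a^i,w^i\ra_l$, and so lowers the multidegree by $\sum_i\la a^i,w^i\ra$.
(If $D$ is a double cover, both points over the unbranched $p_i$ contribute. This
averages the entries $l$ and $m+1-l$ of the shift, in agreement with our
identification of $q_l$ and $q_{m+1-l}$.)

Thus the spaces $Z^\circ$ for different choices have the same points with values
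in every field, compatibly with the maps to the chart. They are pure
dimensional, so their generic points correspond, with the same residue fields
and the same images. The pushforward of $[Z]$ depends only on these data.
\end{proof}

Virtual classes are compatible with pullback from the smooth base $\fB$
\cite[Proposition 7.2]{bf}. So the coefficient of $q^d$ in the expression in the
Main Proposition is the pullback of $\nu_d$ to the point $\cP$. If a torus $H$
acts on $\cP$, the equivariant coefficient is the pullback of $\nu_d$ along the
induced map $BH\to\fB$. By Lemma \ref{cycle}, neither depends on $\ba$ or the
$r_i$.

The pullback to a point vanishes unless $\nu_d$ has codimension zero. In that
case $\nu_d=N[\fB]$, since $\fB$ is irreducible by Theorem \ref{conn}, where $N$ is
the number of points in a general fiber of $Z^\circ\to\fB$. The coefficient is
then the nonnegative integer $N$ for every $\cP$. This proves the Main
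Proposition.\qed

\section{Proof of Proposition \ref{outer}}
\label{outerproof}

\subsection{The relations}
In this subsection we replace $\Lambda$ by the graded polynomial ring
$\Q[q^{1/2}]$, over which $QH^*(X,\la\tau\ra)$ is defined. By \eqref{comm}, a
class $\alpha$ in the untwisted sector satisfies
$\alpha*\xi=\xi*\alpha=\tau(\alpha)*\xi$. Hence $y_j*\xi=0$. By Theorem
\ref{known}, the map in part (1) is well defined.

At $q=0$ only constant maps contribute. They are unobstructed, since $D$ is
rational. So at $q=0$ the class $\alpha*\xi$ is the restriction of $\alpha$ to
$X^\tau$, and $\xi*\xi=[X^\tau]$.

Now $X^\tau$ is a manifold of isotropic flags for $Sp_{2k}$ or $SO_{2k+1}$. Its
Borel presentation is
$$H^*(X^\tau)=\Q[x]/(y_1,\dots,y_{\lceil n/2\rceil},\ e_2,e_4,\dots,e_{2k}),$$
where $e_i$ is the value of $e_i^q$ at $q=0$. Thus the map in part (1) is an
isomorphism at $q=t=0$. By the graded Nakayama lemma it is surjective, and
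$\tilde R$ is spanned over $\Q[q^{1/2},t]$ by $|W^\tau|$ elements. The target is
free of that rank, which proves (1).

For (2), set $t=0$, and consider the ideals
$$J=(e_1^q,\dots,e_n^q)\ \subset\
J'=(y_1,\dots,y_{\lceil n/2\rceil},\ e_2^q,e_4^q,\dots,e^q_{2k}).$$
Each is generated by a regular sequence of length $n$, since each quotient is
finite dimensional at $q=0$. The matrix expressing the first sequence in terms
of the second has determinant $\pm\det(b_{ij})$. Therefore
$(J:J')=J+(\det(b_{ij}))$, by \cite[\S2.3]{bh}. The class $\xi*\xi$ is annihilated
by the $y_j$, so it is a multiple of $\det(b_{ij})$ in $QH^*(X)$.

The degree of the determinant is the difference of the socle degrees of the two
complete intersections at $q=0$, namely $\dim X-\dim X^\tau$. This is also the
degree of $\xi*\xi$. Hence the multiplier is a rational number, and it is
determined by setting $q=0$. This proves (2).

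\subsection{Divided differences}
We recall a classical formula \cite{br,mns}. Let a connected reductive group act
on one of its flag varieties. Let $B$ be a Borel subgroup, and let $P\supset B$ be
a minimal parabolic subgroup with simple reflection $s$. Let $w$ be a torus fixed
point with $\dim Bsw>\dim Bw$. Then, in equivariant cohomology,
\begin{equation}\label{dd}
[\overline{Bw}]-s[\overline{Bw}]=c_1(\Lie P/\Lie B)\cdot[\overline{Bsw}].
\end{equation}
Indeed, the map $P\times_B\overline{Bw}\to\overline{Bsw}$ is birational, and the
left side is the image of the difference of the two torus fixed fibers over
$P/B\cong\Pone$.

The Weyl group of $G^\tau$ acts on the equivariant quantum ring by automorphisms
which fix $x$, $q$, and $\xi$. So the isomorphism in part (1) respects its action,
and from now on we treat this isomorphism as an identification. Applying
\eqref{dd} to $G^\tau$ and $B_0$ gives
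\begin{equation}\label{finite}
\partial_i\sigma_w^\tau=\sigma_{s_iw}^\tau\qquad
\text{if }1\le i\le k\text{ and }w_i>w_{i+1}.
\end{equation}

To treat $\partial_0$ we move to another point of the alcove. Put
$$a=(-\tfrac14,0,\dots,0,\tfrac14)\in\Delta^\tau,\qquad g=g_a .$$
Define a $\Lambda[t]$-linear isomorphism
$$\Psi:H^*_{T^\tau}(X^g)\otimes\Lambda\to\tilde R,\qquad
\Psi[\Omega_w^a]=q^{-\la a,w\ra}\sigma_w^\tau .$$
Choose $\dot s\in G^\tau$ which exchanges the lines $\C v_1$ and $\C v_n$ and is a
scalar on $\la v_2,\dots,v_{n-1}\ra$. It represents $s_0$. Put
$\delta=\diag(-1,1,\dots,1)$.

\begin{lem}\label{hecke}
The automorphism $\delta\dot s$ preserves $X^g$, and
$\pi\circ\Psi=\Psi\circ\delta\dot s$.
\end{lem}

\begin{proof}
Take $(\ep_1,\ep_2,\ep_3)=(\tau,1,\tau)$. Then $D$ has a coordinate $u$ with
$u^2=z$, and we use the point $u=1$ over $p_2$. For the trivial torsor, the
rational sections are the maps $f$ from $D$ to $X$ with $f(-u)=\tau f(u)$.

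We compare three extensions of this bundle to $\cC$, each with an action of
$T^\tau$. Let $\cX_\pm$ be trivialized by $z^{\pm a}f$ at $0$, and by $f$ at $1$
and $\infty$. Let $\cX'$ agree with $\cX_-$, except that it is trivialized by
$(z-1)^cf$ at $u=1$.

The bundle $\cX_+$ comes from the trivial torsor, so the Main Proposition gives
\begin{equation}\label{plus}
\Phi_{\cX_+}(\alpha,\gamma,\beta)=\Phi(\Psi\alpha,\gamma,\beta).
\end{equation}
The constant $\dot s$ carries $\cX_+$ to $\cX_-$ and preserves the flat bundle.
Hence
\begin{equation}\label{minus}
\Phi_{\cX_-}(\dot s\alpha,\gamma,\beta)=\Phi(s_0\Psi\alpha,\gamma,\beta).
\end{equation}
Next, $\cX_-=\cX(\cP,(a,0,0))$ and $\cX'=\cX(\cP,(a,c,0))$, where $\cP$ is the trivial
torsor reglued by $\dot s$ at $0$. By \eqref{vertex} and self-duality,
$q^{\la c,w^c\ra}=Q_1$. So \eqref{vertex} and the Main Proposition give
\begin{equation}\label{seidel}
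\Phi_{\cX_-}(\dot s\alpha,S,\beta)=Q_1\,\Phi_{\cX'}(\dot s\alpha,1,\beta).
\end{equation}
Since $g_c$ acts trivially on $X$, we may take $r_2=1$ here.

Finally, consider
$$h(u)=\diag\Big(\frac u{u-1},\,1,\dots,1,\,\frac{u+1}u\Big)\in PGL(V).$$
It commutes with $T^\tau$, and it satisfies $h(-u)=\tau h(u)\tau^{-1}$ and
$h(\infty)=1$. At $u=1$ it differs from $(z-1)^c$ by a regular invertible factor.
At $u=0$ we have $z^ahf=(z^ahz^a)\,z^{-a}f$, where
$$z^ahz^a=\diag\big((u-1)^{-1},1,\dots,1,u+1\big)$$
is regular with value $\delta$. Therefore $f\mapsto hf$ is an equivariant
isomorphism $\cX'\to\cX_+$, which acts by $\delta$ over $0$ and by the identity over
$\infty$. In particular $\delta\dot s$ preserves $X^g$, and
$$\Phi_{\cX'}(\dot s\alpha,1,\beta)=\Phi_{\cX_+}(\delta\dot s\alpha,1,\beta).$$
Together with \eqref{plus}, \eqref{minus}, and \eqref{seidel}, this gives
$$\Phi(s_0\Psi\alpha,S,\beta)=Q_1\,\Phi(\Psi(\delta\dot s\alpha),1,\beta)$$
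for all $\beta$. Hence $S\cdot s_0\Psi\alpha=Q_1\Psi(\delta\dot s\alpha)$.
\end{proof}

We now identify $G^g$. The element $\exp(2\pi i\diag(a))$ acts by $\pm i$ on the
matrix units having exactly one index in $\{1,n\}$, so no vector in their span is
fixed by $g$. It acts by $-1$ on the matrix units in positions $(1,n)$ and
$(n,1)$, on which $\tau$ acts by $(-1)^n$. Let $w\in W^\tau$ satisfy $w_n>w_1$.

If $n$ is even, then $G^g=T^\tau\cdot Sp_{n-2}$. The element $\delta\dot s$
normalizes $T^\tau$ and centralizes $Sp_{n-2}$, so it normalizes $B_a$. Hence
$$\delta\dot s\,[\Omega_w^a]=[\Omega^a_{s_0w}].$$

If $n$ is odd, then $G^g=SL_2\times SO_{n-2}$, where $SL_2$ acts on
$\la v_1,v_n\ra$. The group $B_a$ meets $SL_2$ in the stabilizer of $\C v_1$, and
$\delta\dot s$ is a scalar multiple of a representative of the simple reflection
of $SL_2$. Since $w_n>w_1$, the stabilizer of the flag $w$ in $SL_2$ is also the
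stabilizer of $\C v_1$. So \eqref{dd} gives
$$(1-\delta\dot s)[\Omega^a_w]=(t_1-t_n)\,[\Omega^a_{s_0w}].$$

In both cases Lemma \ref{hecke} gives
$\partial_0\Psi[\Omega_w^a]=\Psi[\Omega^a_{s_0w}]$. The entry $\la a,w\ra_l$ is
$-\frac14$ for $w_1\le l<w_n$ and zero otherwise, and
$\la a,s_0w\ra=-\la a,w\ra$. Therefore
\begin{equation}\label{affine}
Q_{w_1}\,\partial_0\sigma_w^\tau=\sigma^\tau_{s_0w}\qquad\text{if }w_n>w_1 .
\end{equation}
We have $\sigma^\tau_o=\xi$. By \eqref{finite} and \eqref{affine}, the Schubert
classes satisfy the recursion \eqref{recursion}, and by Lemma \ref{reach} it
determines all of them. This proves part (3), and with it the results of section
\ref{results}.\qed

\section{Quotients of other homogeneous spaces}

Let $G$ now be any simple, simply connected complex group, and let $X=G/P$. Let
$\omega_1,\dots,\omega_m$ be the fundamental weights which define line bundles on
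$X$. We describe the changes needed for finite subgroups of $G$.

Take for $\Delta^1$ the set of rational cocharacters $a$ with $-1\le\beta(a)\le0$
for all positive roots $\beta$. Replace the words by the $T$-fixed points $w$ of
$X$, and the lower triangular matrices by the opposite Borel subgroup. Replace
$\det A_l$ by the line bundle whose fiber at $w$ has weight $w\omega_l$, and put
$\la a,w\ra_l=(w\omega_l)(a)$. Facts (1)--(3) of section \ref{classical} hold for
$G$, and the classes $\sigma^g_w$ are defined as before.

\begin{thm}
For every finite subgroup $\Gamma\subset G$, the map
$$\sigma^g_w\mapsto q^{-\la a(g),w\ra}\,\sigma^1_w\,g$$
is an isomorphism from $QH^*(G/P,\Gamma)$ onto the group algebra of $\Gamma$ over
$QH^*(G/P)$.
\end{thm}

\begin{proof}
In Lemma \ref{arcs}(3), take for $v$ a vector of weight $w\omega_l$ in the
fundamental representation with highest weight $\omega_l$. The rest of sections
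\ref{bundles} and \ref{mainprop} uses only facts (1)--(3), the homogeneity of $X$,
and Heinloth's theorem, which holds for every simply connected $G$. So the Main
Proposition holds with all $\ep_i=1$. The argument of section \ref{results} then
shows that the map is multiplicative.
\end{proof}

Together with Peterson's presentation of $QH^*(G/P)$ \cite{chow}, this gives a
presentation in every Lie type. We have not determined the sectors of the outer
automorphisms in types $D$ and $E_6$, because the explicit formulas of sections
\ref{polys} and \ref{outerproof} are special to type $A$.

\end{document}
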